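\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{them}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{Que}[dfn]{Question}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\Vol{\mathrm{Vol}}
\def\rot{\mathrm{rot}}

\begin{document}

\title[Sharp systolic inequalities on lens spaces]{Sharp systolic inequalities for integrable dynamically convex Reeb flows on lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open problem whether the systolic ratio is bounded on dynamically convex contact three-spheres. We solve it, with the optimal constant, for flows which have a Morse--Bott integral or a circle symmetry, and we do the same on every lens space $L(p,1)$. For such a flow, the square of the least area of a Birkhoff section of disk type is at most $C_p$ times the contact volume of the universal cover, where $C_1=2$, $C_2=9/8$ and $C_p=1$ for $p\ge3$. No constant can be lowered. Thus Viterbo's inequality holds in this class exactly when $p\ge3$. Without integrability, we bound the systolic ratio by $4$ for suspensions of disk maps with positive twist. On the three-sphere both results bound the first ECH spectrum by the volume.
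\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
For a closed contact three-manifold $(Y,\lambda)$, write $T_{\min}$ for the least period of a Reeb orbit and $\Vol(Y,\lambda)=\int_Y\lambda\wedge d\lambda$. The systolic ratio is $T_{\min}^2/\Vol$. Viterbo \cite{Vi2} conjectured that it is at most $1$ on the boundary of a convex domain in $\RR^4$, and proved that it is bounded there. Haim-Kislev and Ostrover \cite{HO} showed that the value $1$ can be exceeded. Among all tight contact forms on $S^3$ the ratio is unbounded, by Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS1}.

Between these two classes lie the dynamically convex forms of \cite{HWZ}, those whose contractible orbits have Conley--Zehnder index at least $3$. In \cite{ABHS2} such forms were constructed with systolic ratio arbitrarily close to $2$, and the following question was raised. It is recorded as open in \cite{HLOQS}.

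\begin{Que}\label{que}
Is the systolic ratio bounded on the dynamically convex contact forms on $S^3$? If so, what is its supremum?
\end{Que}

The question is closely tied to Birkhoff sections and to embedded contact homology. Orient $L(p,1)$ as the quotient of $S^3\subset\CC^2$ by multiplication with $e^{2\pi i/p}$, so that $L(1,1)=S^3$. All contact forms satisfy $\lambda\wedge d\lambda>0$. Following Shibata \cite{Shi}, let $\mathcal S_p$ be the set of simple orbits which are $p$-unknotted and have rational self-linking number $-1/p$. Under dynamical convexity, $\gamma\in\mathcal S_p$ exactly when $\gamma^p$ bounds a Birkhoff section of disk type. The least area of such a section is therefore
\[
 \mathcal A_p(\lambda):=p\inf_{\gamma\in\mathcal S_p}\int_\gamma\lambda\ \ge\ p\,T_{\min}.
\]
On $S^3$ this number is the first ECH spectrum \cite{HHR}, and also the cylindrical capacity of the enclosed domain \cite{Ed}. On $L(3,1)$, Shibata \cite{Shi} identifies the first ECH spectrum with the same infimum taken over bindings of index $3$, for strictly convex or non-degenerate dynamically convex forms. These results locate the invariant in the dynamics. Our subject is its size in terms of the volume.

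The closest earlier results assume a particular symmetry. Dynamically convex toric domains satisfy Viterbo's inequality \cite{GHR}, and those invariant under the Hopf circle action are treated in \cite{MRV}. Vialaret \cite{Via} proves systolic inequalities for forms invariant under a fixed Seifert fibration, with no index assumption. For convex domains with finite symmetry see \cite{CT}.

We do not answer Question \ref{que} in full. We answer it sharply for integrable flows, and give a bound for a class of flows which need not be integrable.

\subsection{Integrable flows}

\begin{dfn}
A contact form $\lambda$ is Bott integrable \cite{GHS} if its Reeb flow preserves a non-constant Morse--Bott function. It is integrable if it is Bott integrable or is invariant under some non-trivial circle action.
\end{dfn}

The circle action is arbitrary. It need not be free or transverse to the contact structure. No non-degeneracy of the Reeb orbits is assumed.

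\begin{them}\label{main}
Let $p\ge1$ and let $\lambda$ be an integrable dynamically convex contact form on $L(p,1)$. Then
\[
 (p\,T_{\min})^2\ \le\ \mathcal A_p(\lambda)^2\ \le\ C_p\cdot p\,\Vol(L(p,1),\lambda),\qquad
 C_p=\begin{cases}2&p=1,\\ 9/8&p=2,\\ 1&p\ge3.\end{cases}
\]
For each $p$ the constant is optimal, already for the inequality between the two outer terms and for circle-invariant forms.
\end{them}

So the value $2$ found in \cite{ABHS2} is the supremum of the systolic ratio over integrable dynamically convex spheres, and these spheres satisfy
\[
 c_1^{\mathrm{ECH}}(S^3,\lambda)^2\le2\,\Vol(S^3,\lambda).
\]
An orbit in $\mathcal S_p$ lifts to an orbit in $\mathcal S_1$, and the contact volume of the boundary of a star-shaped domain is twice its Euclidean volume. Hence \cite{Ed} gives the following.

\begin{cor}\label{cor}
Let $X\subset\CC^2$ be a dynamically convex domain invariant under multiplication with $e^{2\pi i/p}$, and suppose that the contact form on $\partial X/\ZZ_p$ is integrable. Then $c(X)^2\le2C_p\,\mathrm{vol}(X)$ for the cylindrical capacity $c$, and so for every normalized symplectic capacity. For $p\ge3$ this is Viterbo's inequality.
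\end{cor}

\subsection{Flows with positive twist}
Let $D\subset\CC$ be the round disk of area $A$. Let $H_t$ be a $1$-periodic Hamiltonian on $D$ equal to $\theta(A-\pi|z|^2)$ near $\partial D$, where $\theta>0$. Our sign convention is that its flow $f_t$ turns $\partial D$ counterclockwise. We call a contact form $\lambda$ on $S^3$ a \emph{suspension} of $H$ if the complement of some orbit $B$ is identified with $\RR/\ZZ\times\mathring D$ so that the disks are the pages of an open book, the circles near the boundary are meridians of $B$, and $d\lambda=dx\wedge dy+dH\wedge dt$. The examples of \cite{ABHS1,ABHS2} arise from disk maps in this way.

We say that $H$ has \emph{positive twist} if there is an integer $N\ge 1$ such that $df_t$ turns every tangent vector of $D$ through a positive total angle during every time interval of length $N$. This implies dynamical convexity, by (\ref{rho}) below. It asks for no integral and no symmetry.

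\begin{them}\label{twist}
If $\lambda$ is a suspension of a Hamiltonian with positive twist, then
\[
 T_{\min}^2\ \le\ \mathcal A_1(\lambda)^2=c_1^{\mathrm{ECH}}(S^3,\lambda)^2\ \le\ 4\,\Vol(S^3,\lambda).
\]
\end{them}

\subsection{Idea and outline of this paper}
Take a Birkhoff section of disk type of nearly least area. The volume is the mean winding number of pairs of points under the return map, as in the work of Fathi and of Gambaudo and Ghys \cite{Fa,GG}. We recall this in Section 2.

For an integrable map the winding numbers are read off from the tree of level curves. Volume can be lost only in periodic disks which spin backwards, and this is the mechanism of \cite{ABHS2}. In Section 3 we show that the index condition bounds the mean backward spin of such a disk, however many further disks are nested in it.

In Section 4 we use that every fixed point binds another section, so that its action cannot be small. This forces enough forward rotation. The two effects are compared by induction along the tree, using an explicit function of two variables. Section 5 treats circle-invariant forms by approximation and gives the extremal examples.

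Theorem \ref{twist} is proved in Section 6. We change coordinates so that the Hamiltonian becomes concave in one variable. Small volume then provides arcs on which the Hamiltonian is small, and cutting along them bounds a spectral invariant. The last step is in the spirit of the coarea arguments of Riemannian systolic geometry.

\section{Preliminaries}

\subsection{Rotation numbers and Birkhoff sections}
For a periodic orbit $\gamma$ on $S^3$, let $\rho(\gamma)$ be the rotation number of the linearized flow in a global trivialization of the contact structure, counted in full turns. The Conley--Zehnder index of $\gamma$ is at least $3$ exactly when $\rho(\gamma)>1$. The number $\rho$ is continuous under smooth convergence of contact forms and of parametrized orbits.

\begin{them}[\cite{HWZ,Hr,HrS,Sch}]\label{section}
Let $\lambda$ be dynamically convex on $L(p,1)$. Then $\mathcal S_p$ is not empty. Each $B\in\mathcal S_p$ binds a rational open book whose pages are Birkhoff sections of disk type.
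\end{them}

\subsection{Return maps}\label{return}
Fix $B\in\mathcal S_p$. Let $\tilde\lambda$ and $\tilde B$ be the lifts to $S^3$, and put
\[
 A=\int_{\tilde B}\tilde\lambda=p\int_B\lambda,\qquad V=\Vol(S^3,\tilde\lambda)=p\,\Vol(L(p,1),\lambda).
\]
Blow up $\tilde B$ to a torus. The flow extends smoothly to the resulting compact solid torus. The linking class of $\tilde B$ is positive on every invariant probability measure: in the interior by Theorem \ref{section}, and on the boundary because $\rho(\tilde B)>1$. Schwartzman's theorem \cite{Sw}, applied in the quotient, gives a $\ZZ_p$-equivariant fibration by disks which is transverse to the flow up to the boundary. Compare \cite{FH}.

Let $R_s$ denote the rotation of a round disk $D$ by $s$ turns. We identify the solid torus with $\RR/\ZZ\times D$ so that the circles $\RR/\ZZ\times\{z\}$, $z\in\partial D$, are homologous to meridians of $\tilde B$, and a generator of the deck group acts by $(t,z)\mapsto(t+1/p,R_{q/p}z)$. The quotient of $S^3$ is then the oriented lens space $L(p,q)$, so we may take $q=1$.

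Let $f_t:D\to D$ be the holonomy of the flow from the page $0$ to the page $t$, and set
\[
 f=f_1,\qquad g=R_{-1/p}\circ f_{1/p}.
\]
These are the return maps in $S^3$ and in $L(p,1)$. We have $g^j=R_{-j/p}\circ f_{j/p}$, and in particular $g^p=f$. Both maps preserve the measure $d\tilde\lambda|_D$, which has total mass $A$. All areas and integrals in Sections 2--4 refer to this measure.

\subsection{Winding numbers}
For $x\ne y$ in $D$, let $w(x,y)$ be the asymptotic number of turns of $f_t(x)-f_t(y)$ per unit of $t$, when the limit exists. For a periodic point $x$, define $\rot(x)$ in the same way from a tangent vector at $x$. Along the isotopy $R_{-t}\circ f_t$, the pair $(x,y)$ makes on average
\begin{equation}\label{gwind}
 j\,(w(x,y)-1)/p
\end{equation}
turns per application of $g^j$.

The constant framing of the pages turns once relative to a global trivialization along a meridian of $\tilde B$. So the orbit $\gamma$ in $S^3$ given by an interior fixed point $x$ of $f^n$ satisfies
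\begin{equation}\label{rho}
 \rho(\gamma)=n\,(1+\rot(x)).
\end{equation}
The rotation number of $f$ on $\partial D$ is $1/(\rho(\tilde B)-1)>0$.

An interior fixed point of $g$ gives a core of the solid torus $L(p,1)\setminus B$. Its lift is a braid on one strand, whose Seifert framing is the constant framing, so its self-linking number is $-1$. Hence \emph{every interior fixed point of $g$ gives an orbit in $\mathcal S_p$}.

Let $\bar\tau(x)$ be the mean return time of the flow of $\tilde\lambda$ along the $f$-orbit of $x$. At a fixed point it is the action of the lifted orbit. The next lemma is a form of the theorem of \cite{Fa,GG}.

\begin{lem}\label{helicity}
If $w(x,y)$ exists for almost every $y$, then $\bar\tau(x)=\int_Dw(x,y)\,dy$. Moreover $V=\iint_{D\times D}w$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{helicity}]
Consider $\eta=\frac1{2\pi}\int_Dd\arg(z-f_t(y))\,dy$, where $d$ is taken in $(t,z)$. Since $f$ preserves area, this is a continuous $1$-form on $\RR/\ZZ\times D$, and $d\eta=d\tilde\lambda$ as currents. Both $\eta$ and $\tilde\lambda$ have period zero on $\RR/\ZZ\times\{z\}$ for $z\in\partial D$. So $\tilde\lambda-\eta$ is the differential of a bounded function. Integrating along a long orbit segment gives the first formula. The second follows because $V$ is the integral of the return time.
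\end{proof}

\section{Integrable return maps}
In this section and the next, the flow preserves a non-constant Morse--Bott function $F$, and we use the setting of Section \ref{return}.

\subsection{The tree of levels}
The function $F$ induces a $g$-invariant function on $D$. We call the connected components of its level sets \emph{levels}. A level is a circle, a point, or a finite graph with at least one branch vertex, and only finitely many are not circles. This also holds for the level containing $\partial D$. Indeed the level set of $F$ near $B$ consists of $B$ and finitely many invariant annuli, which meet a page in finitely many arcs.

The levels form a finite tree $\mathcal T$, rooted at the level containing $\partial D$. Every level is periodic under $g$. The \emph{faces} of a level $\Gamma$ are the bounded components of $\CC\setminus\Gamma$, and $\hat\Gamma$ is the union of $\Gamma$ and its faces. A face is an increasing union of sets $\hat c$ with $c$ a circle level. For $x,y\in D$, let $x\wedge y$ be the last common point of the paths in $\mathcal T$ from the root to the levels of $x$ and $y$.

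\begin{lem}\label{tree}
There is a continuous function $\omega:\mathcal T\to\RR$, positive at the root, with the following properties.
\begin{enumerate}
\item If $x,y$ lie on different levels, then $w(x,y)=\omega(x\wedge y)$.
\item If $x\in\Gamma$ is an interior periodic point, then $\rot(x)=\omega(\Gamma)$.
\item Let $\Gamma$ be a graph invariant under $g^j$. Then $j(\omega(\Gamma)-1)/p$ is rational; let $r$ be its reduced denominator. If $r=1$, then $g^j$ fixes every vertex and face. If $r\ge2$, then at most one face is invariant and the others have period $r$ under $g^j$. If no face is invariant, then $\Gamma$ contains an interior fixed point of $g^j$.
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{tree}]
On a circle level, let $\omega$ be the rotation number per unit of $t$. It is the winding number of a point of the circle with any point inside, and it varies continuously along the edges of $\mathcal T$. At a point level let $\omega=\rot$. The derivative of the return map there preserves the definite Hessian of $F$, so this is the limit of the rotation numbers of the surrounding circles.

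Let $\Gamma$ be a graph invariant under $\varphi=g^j$. Then $\varphi$ induces an orientation-preserving automorphism of the plane cell complex $\hat\Gamma$, of some order $r$. It is realized by a periodic homeomorphism of the plane, which is conjugate to a rotation by Ker\'ekj\'art\'o's theorem. If $r\ge2$, exactly one cell is therefore invariant, and it is not contained in $\partial D$. All other cells have period $r$.

The map $\varphi^r$ is isotopic to the identity through maps preserving every cell. Together with the isotopy $R_{-t}\circ f_t$ this gives a loop of embeddings of $\hat\Gamma$, which makes some number $k$ of turns. Points in different cells thus wind $k/r$ times per application of $\varphi$. Modulo $1$ this is the angle of the rotation above, so $\gcd(k,r)=1$. Define $\omega(\Gamma)$ by $j(\omega(\Gamma)-1)/p=k/r$. By (\ref{gwind}) we obtain (1) and (3).

Every circle level close to $\Gamma$ passes close to a vertex, where $\varphi^r$ barely moves it. Its rotation number relative to $\Gamma$ therefore tends to zero, which proves continuity at $\Gamma$. For (2), the tangent direction of an arc of $\Gamma$ ending at $x$ is periodic, and winds as the nearby points of that arc do. At the root, $\omega$ is the rotation number of $\partial D$.
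\end{proof}

We note a consequence. Suppose a level $\Gamma$ other than the root is invariant under $g^j$ and $j(\omega(\Gamma)-1)/p$ is an integer. Then $\Gamma$ contains a fixed point of $g^j$. So does every terminal point, away from the root, of the subtree of $g^j$-invariant levels.

\subsection{The mean winding in a periodic disk}
By a \emph{region} we mean a set $\hat\Gamma$ or a face. For a region $\Delta$, let $|\Delta|$ be its area and
\[
 I(\Delta)=\iint_{\Delta\times\Delta}w .
\]
Only the following part of dynamical convexity will be used.
\begin{enumerate}
\item[(H)] If $n$ is the period of some level under $f$, then every interior fixed point of $f^n$ gives an orbit with $\rho>1$.
\end{enumerate}

\begin{prp}\label{cluster}
Assume {\rm (H)}. If a level $\Gamma$ has period $n$ under $f$, then $\omega(\Gamma)>-1+1/n$. If a region $\Delta$ has period $n$ under $f$, then
\[
 I(\Delta)\ge\Big(-1+\frac1n\Big)|\Delta|^2 .
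\]
\end{prp}

\begin{proof}[\bf Proof of Proposition \ref{cluster}]
Let $\mathcal T'$ be the subtree of $f^n$-invariant levels in $\hat\Gamma$, and put $W=n(1+\omega)$. At a terminal point of $\mathcal T'$ there is an interior fixed point of $f^n$. By (\ref{rho}), Lemma \ref{tree}(2) and (H), we have $W>1$ there. Also $W\neq1$ at the root of $\mathcal T$. Any other level in $\mathcal T'$ with $W=1$ would contain a fixed point of $f^n$ with $\rho=1$. Since $W$ is continuous, $W>1$ on all of $\mathcal T'$. This proves the first assertion.

For the second it suffices, by exhausting faces, to treat $\Delta=\hat\Gamma$. We use induction on the number of graph levels in $\Delta$. We must show that $n(1+w)$ has mean at least $1$ on $\Delta\times\Delta$.

If $x\wedge y\in\mathcal T'$, then $n(1+w(x,y))>1$. Otherwise $x$ and $y$ lie in a common face $E$ of a graph in $\mathcal T'$, and $E$ has period $r\ge2$ under $f^n$. On that graph $W$ has denominator $r$, so $W\ge1+1/r$. Let $E_1,\dots,E_r$ be the orbit of $E$ under $f^n$. On each of the $r(r-1)$ blocks $E_i\times E_j$ with $i\ne j$ we have $n(1+w)=W$. On each of the $r$ diagonal blocks the mean of $n(1+w)$ is at least $1/r$, by induction with period $nr$. So the mean over all $r^2$ blocks is at least
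\[
 \frac{r(r-1)(1+1/r)+1}{r^2}=1 .
\]
These unions of blocks are disjoint for different orbits of faces, which completes the proof.
\end{proof}

In particular $\omega>0$ on every $g$-invariant level, and $I\ge0$ on every $g$-invariant region.

\section{Proof of Theorem \ref{main} for Bott integrable forms}

\begin{prp}\label{key}
Assume {\rm (H)}. Let $0<m\le A$, and suppose that $\bar\tau(x)\ge m$ for every interior fixed point $x$ of $g$. Then
\[
 C_p\,V\ge m^2-(A-m)^2 .
\]
\end{prp}

For a dynamically convex form the hypotheses hold with $m=\mathcal A_p(\lambda)$, for every choice of $B\in\mathcal S_p$. Letting $A\to m$ gives the inequality of Theorem \ref{main} for Bott integrable forms. The rest of this section proves the proposition.

\subsection{The constraint from fixed points}
For a $g$-invariant region $\Delta$ define
\[
 h(\Delta)=\int_{D\setminus\Delta}w(x,y)\,dy\quad(x\in\Delta),\qquad
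 \sigma(\Delta)=h(\Delta)+|\Delta|-m .
\]
By Lemma \ref{tree}(1), $h(\Delta)$ does not depend on $x$.

\begin{lem}\label{slack}
We have $\sigma(\Delta)\ge0$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{slack}]
Choose a maximal path of $g$-invariant levels which starts at the root and passes through $\Delta$. Along it the enclosed area $a$ decreases from $A$ to $0$, with a jump at each graph. Regard $\omega$ as a continuous function of $a\in[0,A]$, constant across each jump. Then $h=\int_a^A\omega$ on the regions along the path. Consider a minimum of
\[
 \ell(a)=a+\int_a^A\omega .
\]
We have $\ell(A)=A\ge m$. By Lemma \ref{helicity}, $\ell(0)=\bar\tau(x)\ge m$, where $x$ is an interior fixed point on the last level.

At an interior minimum, $\omega=1$. If the corresponding level is the root, the minimum equals $A$. Otherwise the level contains a fixed point $x$ of $g$. This point winds once with everything the level encloses, so the minimum is $\bar\tau(x)\ge m$.
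\end{proof}

The proof shows that $\ell\ge m$ at $a=0$ as well. So when a graph has no invariant face, we may treat it as having an invariant face of area zero, with $I=0$ and $\sigma\ge0$.

\subsection{A comparison function}
Write $u_+=\max(u,0)$. Put $\beta=1$ if $p=1$, and $\beta=3/4$ if $p\ge2$. For $a,\sigma\ge0$ define
\[
 \Phi(a,\sigma)=\big((a-\sigma)_+^2-\beta\sigma^2\big)_+ .
\]

\begin{lem}\label{jump}
Let $a=a'+x$ and $\sigma'=\sigma+(\omega-1)x$, where $a',x,\sigma,\sigma'\ge0$ and $\omega>0$. Put $\delta\Phi=\Phi(a,\sigma)-\Phi(a',\sigma')$.
\begin{enumerate}
\item If $\omega\le1$, then $\delta\Phi\le2\omega a'x+\big(\omega^2-\beta(1-\omega)^2\big)_+x^2$.
\item If $\omega\ge1$, then $\delta\Phi\le2\omega a'x+x^2$.
\item If $\omega\ge3$ and $\beta=3/4$, then $\delta\Phi\le\omega\max(2a'x,\,ax)$.
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{jump}]
Put $b=a-\sigma$ and $b'=a'-\sigma'=b-\omega x$. We may assume $b>0$.

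Suppose $\omega\le1$. Since $b\le b'_++\omega x$ and $b'_+\le a'$, we have $b^2-(b'_+)^2\le2\omega a'x+\omega^2x^2$. Also $\sigma^2-\sigma'^2\ge(1-\omega)^2x^2$. This gives (1).

Suppose $\omega\ge1$ and $b'\ge0$. As $\sigma'\ge(\omega-1)x$,
\[
 b^2-b'^2+\sigma'^2-\sigma^2=2\omega a'x+(2\omega-1)x^2-2x\sigma'\le2\omega a'x+x^2 .
\]
Since $\sigma'^2-\sigma^2\ge(\omega-1)^2x^2$, it follows that
\[
 \delta\Phi\le\big(2\omega a'x+x^2-(1-\beta)(\omega-1)^2x^2\big)_+ .
\]
This gives (2) and (3).

Finally suppose $\omega\ge1$ and $b'<0$. Then $\delta\Phi\le b^2$ and $b\le\min(a,\omega x)$, so (3) holds. For (2) we may assume $b>x$, and then $b^2-x^2=(b-x)(b+x)\le2\omega a'x$.
\end{proof}

\subsection{The induction}

\begin{proof}[\bf Proof of Proposition \ref{key}]
Put $\kappa=1/C_p\le1$. We claim that every $g$-invariant region satisfies
\begin{equation}\label{claim}
 I(\Delta)\ge\kappa\,\Phi\big(|\Delta|,\sigma(\Delta)\big).
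\end{equation}
For $\Delta=D$ we have $I=V$ and $\sigma=A-m$, so (\ref{claim}) implies the proposition. We prove (\ref{claim}) along the subtree of $g$-invariant levels, moving towards the root. It is trivial for regions of area zero.

\medskip
\noindent(a) \emph{A family of circles.} Parametrize it by the enclosed area $a$. By Lemma \ref{tree}(1),
\[
 \frac{dI}{da}=2a\omega\ge0,\qquad\frac{d\sigma}{da}=1-\omega .
\]
Where $\Phi>0$, we get
\[
 \frac{d\Phi}{da}=2(a-\sigma)\omega-2\beta\sigma(1-\omega)\le2a\omega .
\]
So (\ref{claim}) persists along the family and passes to the face which it exhausts.

\medskip
In the remaining cases $\Delta=\hat\Gamma$ for a $g$-invariant graph $\Gamma$, and (\ref{claim}) is known for its invariant faces. Write $a,\sigma,I$ for the values on $\Delta$, and $\omega=\omega(\Gamma)>0$. Let $r$ be the reduced denominator of $(\omega-1)/p$. For an invariant face of area $a'=a-x$, the value of $\sigma$ is $\sigma'=\sigma+(\omega-1)x$. So Lemma \ref{jump} applies, by Lemma \ref{slack}.

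\medskip
\noindent(b) \emph{The case $r=1$.} Now $\omega$ is a positive integer congruent to $1$ modulo $p$, and all faces $E_i$ are invariant. With $a_i=|E_i|$,
\[
 I=\omega\Big(a^2-\sum a_i^2\Big)+\sum I(E_i).
\]

Suppose $\omega=1$. Then $\sigma(E_i)=\sigma$. Put $\psi(u)=u^2-\Phi(u,\sigma)$. The ratio $\psi(u)/u$ equals $u$ for $u\le\sigma$, and $\min\big(u,\,2\sigma-(1-\beta)\sigma^2/u\big)$ for $u\ge\sigma$. It is non-decreasing, so $\sum\psi(a_i)\le\psi(a)$. Therefore
\[
 I\ge\kappa\Big(a^2-\sum\psi(a_i)\Big)\ge\kappa\,\Phi(a,\sigma).
\]

Suppose $\omega\ge2$. Let $E$ be a largest face, of area $a'=a-x$. Then $\sum a_i^2\le a'^2+x^2$ and $\sum a_i^2\le a'a$. As all $I(E_i)\ge0$,
\[
 I-I(E)\ge\omega\max(2a'x,\,ax).
\]
If $p\ge2$, then $\omega\ge3$ and Lemma \ref{jump}(3) gives (\ref{claim}). If $p=1$, then $\omega ax\ge\frac12(2\omega a'x+x^2)$, and Lemma \ref{jump}(2) gives it.

\medskip
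\noindent(c) \emph{The case $r\ge2$.} Let $a'$ and $I'$ be the values on the invariant face, which may have area zero. Every other face $E$ has period $r$ under $g$. So $|E|\le x/r$, and $E$ has period $n=r/\gcd(r,p)$ under $f$. Proposition \ref{cluster} gives
\begin{equation}\label{resonance}
\begin{split}
 I-I'&=\omega(a^2-a'^2)-\sum_E\big(\omega|E|^2-I(E)\big)\ \ge\ 2\omega a'x+Lx^2,\\
 L&:=\omega-\frac1r\Big(\omega+1-\frac1n\Big).
\end{split}
\end{equation}
Since $n\omega$ is a positive integer, $L\ge\frac1n-\frac1r\ge0$. Note also that $|\omega-1|\ge p/r$.

Suppose $\omega>1$. By Lemma \ref{jump}(2) it suffices to show $L\ge\kappa$. From $\omega\ge1+p/r$ we get
\[
 L\ge1+\frac{p-2}{r}-\frac p{r^2}+\frac1{rn}.
\]
We evaluate the right side.
\begin{itemize}
\item For $p=1$ it is $1-1/r\ge1/2$.
\item For $p=2$ it is $1$ if $r$ is even, and $1-1/r^2\ge8/9$ if $r$ is odd.
\item For $p\ge3$ it is at least $1+(r(p-2)-p+1)/r^2\ge1$.
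\end{itemize}

Suppose $\omega<1$. By Lemma \ref{jump}(1) it suffices to show $L\ge\kappa\big(\omega^2-\beta(1-\omega)^2\big)_+$. If $p\ge2$, put $\epsilon=1-\omega$, so that $1/r\le\epsilon/2$. Then
\[
 L\ge\omega-\frac\epsilon2(2-\epsilon)=\omega^2-\frac{\epsilon^2}2\ge\omega^2-\beta\epsilon^2 .
\]
If $p=1$, write $\omega=k/r$ with $1\le k<r$. Then $n=r$ and
\[
 r^2\big(\omega^2-(1-\omega)^2\big)\le k^2-1\le2(k-1)(r-1)=2r^2L .
\]
This proves (\ref{claim}) in every case.
\end{proof}

\section{Extension to circle-invariant forms and optimality}

\subsection{Degenerate integrals}
Let $\lambda$ be dynamically convex and invariant under a circle action with generator $Z$. The function $F=\lambda(Z)$ is an integral of the Reeb flow, but it need not be Morse--Bott. A small perturbation can destroy dynamical convexity. This is why Proposition \ref{key} was proved under the weaker hypothesis (H).

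\begin{proof}[\bf Proof of the inequality of Theorem \ref{main} for circle-invariant forms]
Since $dF=-\iota_Zd\lambda$, the critical points of $F$ are the points where $Z$ is proportional to the Reeb field. In particular, a critical point with $F=0$ is a zero of $Z$. The zeros of $Z$ form circles, along which $F$ has definite normal Hessian. So $F$ is Morse--Bott near $\{F=0\}$.

Fix $B\in\mathcal S_p$. By the density of invariant Morse--Bott functions \cite{Wa}, there are such functions $F_k\to F$ in $C^\infty$, equal to $F$ near $\{F=0\}$. The invariant forms $\lambda_k=(F_k/F)\lambda$ converge to $\lambda$ and have $F_k$ as an integral.

We can keep $B$ a Reeb orbit of $\lambda_k$. If $F$ is regular along $B$, we leave $F$ unchanged near the set swept out by $B$ under the action. If $B$ is critical, we keep it critical, first making it non-degenerate by adding a small multiple of an invariant squared distance near $B$.

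For large $k$, the fibration of Section \ref{return} is transverse to the blown-up flow of $\lambda_k$. Its return times are bounded above and below uniformly in $k$, and the return maps $f_k,g_k$ converge to $f,g$.

Next, the periods of the levels of $F_k$ are uniformly bounded. Indeed, if $\Gamma$ has period $n$, then $\hat\Gamma$ contains a point level, whose period is a multiple of $n$. That point lies on a critical circle of $F_k$. Such a circle is a fixed circle or an orbit of the action, so its Reeb period is bounded independently of $k$.

It follows that (H) holds for large $k$. Otherwise orbits of bounded period with $\rho\le1$ would converge to a periodic orbit of $\tilde\lambda$ with $\rho\le1$.

Finally, a limit of interior fixed points of $g_k$ gives an orbit in $\mathcal S_p$ or a cover of $B$. So Proposition \ref{key} applies to $\lambda_k$ with numbers $m_k\to m=\mathcal A_p(\lambda)$. In the limit $C_pV\ge m^2-(A-m)^2$. Now choose $B$ with $A\to m$.
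\end{proof}

\subsection{The extremal examples}
For $p\ge3$ the round form gives equality in Theorem \ref{main}. For $p=1$ the example below is a circle-invariant description of the construction in \cite{ABHS2}. For $p=2$ it is a variant of it.

\begin{proof}[\bf Proof of the optimality in Theorem \ref{main} for $p=1,2$]
Let $(a,b)=(2,3)$ if $p=1$, and $(a,b)=(3,5)$ if $p=2$. Consider the boundary of the ellipsoid $\{\pi|z_1|^2/a+\pi|z_2|^2/b\le1\}$. Its Reeb flow is a circle action, which contains the antipodal map when $p=2$. The two axes have periods $a$ and $b$. All other orbits have period $ab$ and $\rho=a+b$. The contact volume is $ab$, and the orbit space has area $1$.

Take a disk of area $1-\epsilon$ in the regular part of the orbit space. Over it the form is $ab\,dt+s\,d\phi$, where $t,\phi\in\RR/\ZZ$ and $s\in[0,1-\epsilon]$ is the area coordinate. Replace it by
\[
 K(s)\,dt+s\,d\phi,
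\]
where $K$ is concave, equals $ab$ near $s=1-\epsilon$, and has slope $a+b-1-\epsilon$ on $[0,1-2\epsilon]$.

The time for one turn in $t$ is
\[
 K-sK'\ge K(0)>(a-1)(b-1)\ge a .
\]
So this is a circle-invariant contact form, and its shortest orbit still has period $a$. An orbit making $j$ turns in $t$ has $\rho=j(a+b-K')>1$, so the form is dynamically convex. Its volume is
\[
 \epsilon ab+\int_0^{1-\epsilon}(K-sK')\,ds\ \longrightarrow\ (a-1)(b-1)\qquad(\epsilon\to0).
\]
The form descends to $L(p,1)$, where $p\,T_{\min}=a$. The ratio $a^2/((a-1)(b-1))$ is $2$ for $p=1$ and $9/8$ for $p=2$.
\end{proof}

\section{Proof of Theorem \ref{twist}}
Let $\lambda$ be a suspension of $H$, and let $\lambda_0=\frac12(x\,dy-y\,dx)$. Then $\lambda$ differs from $\lambda_0+H\,dt$ by an exact form. So the Reeb period of an interior fixed point is its Hamiltonian action $\oint(\lambda_0+H\,dt)$, and
\[
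 V=\Vol(S^3,\lambda)=2\int_0^1\!\!\int_DH .
\]
See \cite{ABHS1}. The action of every interior fixed point, and also $A$, is at least $\mathcal A_1(\lambda)$.

We use Viterbo's action selector $c(G)$ for compactly supported Hamiltonians on $\RR^2$ \cite{Vi1}. It has the following properties.
\begin{itemize}
\item $c(G)$ is the action of a $1$-periodic orbit of $G$.
\item $c(G)-c(G')\le\int_0^1\max(G_t-G'_t)\,dt$.
\item $c(G)>0$ if $G\ge0$ and $G\not\equiv0$.
\item $c(G)$ is at most the displacement energy of the support of $G$.
\end{itemize}
In particular $c(G)\le a$ if $G$ is supported in finitely many disjoint open disks, each of area at most $a$.

\begin{lem}\label{concave}
Suppose that $H$ has positive twist. After a $1$-periodic area-preserving change of coordinates on $D$, which keeps the actions of fixed points and the volume, the Hamiltonian becomes a function $G$ with the following properties. It vanishes on $\partial D$, and there are time-independent area coordinates $(q,v)\in(0,A)\times[0,1]$ on $D$ minus two boundary points in which $\partial_v^2G<0$.
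\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{concave}]
Consider the bundle over $\RR/\ZZ\times D$ whose fibers are the universal covers of the circles of tangent directions. Let $\vartheta$ be the real-valued angle coordinate on it, and $\Psi_s$ the lifted linearized flow. Following the averaging method of \cite{Sw}, put
\[
 u=\frac1N\int_0^N\vartheta\circ\Psi_s\,ds .
\]
The derivative of $u$ along the fibers is positive. Its derivative along the flow is $(\vartheta\circ\Psi_N-\vartheta)/N>0$. So each level set of $u$ is a smooth $1$-periodic field of directions $L_t$ on $D$, which the linearized flow crosses counterclockwise. Near $\partial D$ the function $u-\vartheta$ is constant. We choose the level so that $L_t$ points vertically upwards there.

By the Poincar\'e--Bendixson theorem, every integral curve of $L_t$ is an arc from the lower half of $\partial D$ to the upper half. Let $q_t$ be the area to the left of such an arc. Let $v_t$ be the coordinate along the arcs which vanishes at their lower ends and satisfies $dq_t\wedge dv_t=dx\wedge dy$. By the definition of $q_t$, we have $v_t=1$ at the upper ends.

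Near the leftmost and rightmost points of $D$ these coordinates do not depend on $t$. So
\[
 \psi_t=(q_t,v_t)^{-1}\circ(q_0,v_0)
\]
extends to a loop of area-preserving diffeomorphisms of $D$ which fixes both points.

Let $G$ generate $\psi_t^{-1}\circ f_t$ and vanish on $\partial D$. The map $(t,z)\mapsto(t,\psi_t(z))$ pulls $\lambda_0+H\,dt$ back to $\lambda_0+G\,dt$ plus a closed form. This form is exact, since its period over the leftmost point is zero. Hence actions and volume are unchanged.

In the coordinates $(q,v)=(q_0,v_0)$ we have $\dot q=\partial_vG$, and the direction $\partial_v$ is crossed counterclockwise. This says that $\partial_v^2G<0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{twist}]
Take $G$ from Lemma \ref{concave}. It is concave in $v$ and vanishes at $v=0$ and $v=1$. So $G\ge0$, and $M(t,q):=\max_vG(t,q,v)$ is at most $2\int_0^1G\,dv$. Therefore
\begin{equation}\label{flux}
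 \int_0^1\!\!\int_0^AM\,dq\,dt\le V .
\end{equation}
Let $G^\epsilon=\chi_\epsilon G$. Here $\chi_\epsilon$ is a radial cutoff which vanishes near $\partial D$, equals $1$ outside the $\epsilon$-collar of $\partial D$, has derivative $O(1/\epsilon)$, and increases as $\epsilon$ decreases.

\medskip
We first bound $c(G^\epsilon)$ from above. Put $a=\sqrt V$. Averaging (\ref{flux}) over $s\in(0,a)$, we find $s$ such that
\[
 M_s(t):=\sum_{j\ge0,\ s+ja<A}M(t,s+ja)
\]
has integral at most $V/a$. The arcs $\{q=s+ja\}$ cut $D$ into open disks of area at most $a$. On these arcs and outside $\mathring D$ we have $G^\epsilon_t\le M_s(t)$. So for every $\eta>0$ there is a Hamiltonian $G'$, compactly supported in the union of the open disks, with $G^\epsilon_t-G'_t\le M_s(t)+\eta$. Letting $\eta\to0$ gives
\[
 c(G^\epsilon)\le a+\frac Va=2\sqrt V .
\]

\medskip
For the lower bound, note that $c(G^\epsilon)$ is positive and increases to a limit $c_0>0$ as $\epsilon\to0$. Since $G$ vanishes on $\partial D$, the vector fields of the $G^\epsilon$ are uniformly bounded. Their radial components are at most a fixed multiple of the distance to $\partial D$. So a $1$-periodic orbit which meets the $\epsilon$-collar stays within $O(\epsilon)$ of $\partial D$, and its action lies in $A\ZZ+O(\epsilon)$.

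Any other $1$-periodic orbit of positive action is an orbit of $G$. Hence $c_0$ is a positive multiple of $A$, or a limit of actions of interior fixed points. In both cases
\[
 \mathcal A_1(\lambda)\le c_0\le2\sqrt V .
\]
The equality $\mathcal A_1(\lambda)=c_1^{\mathrm{ECH}}(S^3,\lambda)$ is the theorem of \cite{HHR}.
\end{proof}

\begin{thebibliography}{HLOQS}

\bibitem[ABHS1]{ABHS1} A. Abbondandolo, B. Bramham, U. Hryniewicz, P. Salom\~ao, \emph{Sharp systolic inequalities for Reeb flows on the three-sphere}, Invent. Math. 211 (2018).

\bibitem[ABHS2]{ABHS2} A. Abbondandolo, B. Bramham, U. Hryniewicz, P. Salom\~ao, \emph{Systolic ratio, index of closed orbits and convexity for tight contact forms on the three-sphere}, Compos. Math. 154 (2018).

\bibitem[CT]{CT} J. Chaidez, S. Tanny, \emph{The Pu inequality and the Viterbo conjecture with finite symmetry}, arXiv:2610.31906.

\bibitem[Ed]{Ed} O. Edtmair, \emph{Disk-like surfaces of section and symplectic capacities}, Geom. Funct. Anal. 34 (2024).

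\bibitem[Fa]{Fa} A. Fathi, \emph{Transformations et hom\'eomorphismes pr\'eservant la mesure. Syst\`emes dynamiques minimaux}, Th\`ese, Orsay (1980).

\bibitem[FH]{FH} A. Florio, U. Hryniewicz, \emph{Quantitative conditions for right-handedness of flows}, preprint (2021).

\bibitem[GG]{GG} J.-M. Gambaudo, \'E. Ghys, \emph{Enlacements asymptotiques}, Topology 36 (1997).

\bibitem[GHS]{GHS} H. Geiges, J. Hedicke, M. Sa\u{g}lam, \emph{Bott-integrable Reeb flows on 3-manifolds}, J. Lond. Math. Soc. 109 (2024).

\bibitem[GHR]{GHR} J. Gutt, M. Hutchings, V. Ramos, \emph{Examples around the strong Viterbo conjecture}, arXiv:2003.10854.

\bibitem[HO]{HO} P. Haim-Kislev, Y. Ostrover, \emph{A counterexample to Viterbo's conjecture}, arXiv:2405.16513.

\bibitem[HWZ]{HWZ} H. Hofer, K. Wysocki, E. Zehnder, \emph{The dynamics on three-dimensional strictly convex energy surfaces}, Ann. of Math. 148 (1998).

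\bibitem[Hr]{Hr} U. Hryniewicz, \emph{Systems of global surfaces of section for dynamically convex Reeb flows on the 3-sphere}, J. Symplectic Geom. 12 (2014).

\bibitem[HHR]{HHR} U. Hryniewicz, M. Hutchings, V. Ramos, \emph{Hopf orbits and the first ECH capacity}, arXiv:2312.11830.

\bibitem[HrS]{HrS} U. Hryniewicz, P. Salom\~ao, \emph{Elliptic bindings for dynamically convex Reeb flows on the real projective three-space}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem[HLOQS]{HLOQS} X. Hu, L. Liu, Y. Ou, Z. Qiao, P. Salom\~ao, \emph{ECH constraints and twist dynamics in the spatial isosceles three-body problem}, arXiv:2602.24025.

\bibitem[MRV]{MRV} A. Melo, V. Ramos, A. Vicente, \emph{Symplectic capacities of $S^1$-invariant dynamically convex domains in $\RR^4$}, arXiv:2606.02452.

\bibitem[Sch]{Sch} A. Schneider, \emph{Global surfaces of section for dynamically convex Reeb flows on lens spaces}, Trans. Amer. Math. Soc. 373 (2020).

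\bibitem[Sw]{Sw} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. 66 (1957).

\bibitem[Shi]{Shi} T. Shibata, \emph{Elliptic bindings and the first ECH spectrum for convex Reeb flows on lens spaces}, arXiv:2309.09133.

\bibitem[Via]{Via} S. Vialaret, \emph{Systolic inequalities for $S^1$-invariant contact forms in dimension three}, preprint (2024).

\bibitem[Vi1]{Vi1} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992).

\bibitem[Vi2]{Vi2} C. Viterbo, \emph{Metric and isoperimetric problems in symplectic geometry}, J. Amer. Math. Soc. 13 (2000).

\bibitem[Wa]{Wa} A. Wasserman, \emph{Equivariant differential topology}, Topology 8 (1969).

\end{thebibliography}
\end{document}
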